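\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\wh{\widehat}
\def\ol{\overline}
\def\Hom{{\rm{Hom}}}
\def\SL{{\rm{SL}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Acylindrical hyperbolicity and finite quotients]{Acylindrical hyperbolicity is not a profinite invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented, acylindrically hyperbolic group $H$ and an embedding $H\hookrightarrow K\times\Z$ that induces an isomorphism of profinite completions. Both groups lie in a right-angled Artin group. In the opposite direction, we embed a finitely generated torsion group in a residually finite, acylindrically hyperbolic group, again inducing an isomorphism of profinite completions. Finite quotients fail to detect acylindrical hyperbolicity even among residually finite groups with finite classifying spaces, but they do detect it among fundamental groups of compact special cube complexes.
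\end{abstract}

\maketitle

\section{Introduction}

In several important settings, negative curvature leaves a trace in the finite quotients of a group. Wilton and Zalesskii \cite{WZ} proved that the profinite completion of the fundamental group of a closed, orientable, aspherical $3$-manifold determines whether the manifold is hyperbolic. For finitely presented, residually finite groups, the profinite completion determines the first $\ell^2$-Betti number \cite{BCR}, and if this number is positive then the group has an acylindrically hyperbolic subgroup of finite index \cite{osin-l2}. Can the finite quotients of a group tell us whether it is acylindrically hyperbolic?

Some weaker properties are known to be undetectable. Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS} proved this for the existence of a non-trivial action on a tree, and Bridson \cite{mb:fix} did the same with {\em Grothendieck pairs}, i.e.~embeddings of finitely generated, residually finite groups $G_1\hookrightarrow G_2$ that induce an isomorphism of profinite completions $\wh{G}_1\to\wh{G}_2$. More recently, Fournier-Facio \cite{FF} constructed a Grothendieck pair in which $G_2$ has many quasimorphisms and a general type action on a tree, while $G_1$ has no unbounded quasimorphisms and no action on a hyperbolic space with a loxodromic element. But none of these groups is acylindrically hyperbolic. Those in \cite{CLRS} are lattices of higher rank, those in \cite{mb:fix} have normal subgroups that are direct products of infinite groups, and those in \cite{FF} have infinite normal subgroups that contain no non-abelian free group.

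We shall answer the question in the negative. Our first examples are finitely presented and linear over $\Z$. A group is called {\em compact special} if it is the fundamental group of a compact special cube complex.

\begin{thmA}\label{t:A}
For each $d\ge 1$ there is a compact special group $K$ and a subgroup $H<K\times\Z^d$ such that:
\begin{enumerate}
\item the inclusion induces an isomorphism $\wh H\cong \wh K\times\wh{\Z}^d$;
\item $H$ is finitely presented and projects injectively to $K$;
\item $H$ is acylindrically hyperbolic, whereas $K\times\Z^d$ is not.
\end{enumerate}
\end{thmA}

Acylindrical hyperbolicity can also be lost on passing from the larger group of a Grothendieck pair to the smaller one.

\begin{thmA}\label{t:B}
There is a Grothendieck pair $T\hookrightarrow\G$ in which $\G$ is acylindrically hyperbolic and every element of $T$ has finite order.
\end{thmA}

If the isomorphism of completions is not required to come from an inclusion, we can impose stronger finiteness conditions.

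\begin{thmA}\label{t:C}
There are residually finite groups $E_1$ and $E_2$, each with a finite classifying space, such that $\wh E_1\cong\wh E_2$ and $E_1$ is acylindrically hyperbolic but $E_2$ is not.
\end{thmA}

The group $H$ in Theorem \ref{t:A} is a finitely presented subgroup of a right-angled Artin group. Our last theorem shows that it cannot be improved to a compact special group.

\begin{thmA}\label{t:D}
If $G_1$ and $G_2$ are compact special groups with $\wh G_1\cong\wh G_2$, then $G_1$ is acylindrically hyperbolic if and only if $G_2$ is.
\end{thmA}

The proof of Theorem \ref{t:A} starts from the combination of fibre products and the Rips construction developed by Platonov and Tavgen \cite{PT}, Bass and Lubotzky \cite{BL}, and Bridson and Grunewald \cite{BG}. In those papers the common quotient is required to have trivial second homology, in order to exclude extra central extensions from the profinite completion. We use a quotient with $H_2\cong\Z^d$, so that the completion of the fibre product acquires a central factor $\wh\Z^d$. We then amalgamate three such fibre products along a path, in such a way that their central factors are identified while an edge group becomes weakly malnormal. For Theorem \ref{t:B} we use iterated Dehn filling of virtually special groups, as Fournier-Facio does in \cite{FF}. The additional point here is to confine all of the new relations to the middle vertex group of a tree of groups, so that the splitting survives in the limit. Theorem \ref{t:C} rests on Gasch\"utz's lemma, and Theorem \ref{t:D} on Minasyan's work on centralisers \cite{minasyan}.

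Some consequences are recorded in Section \ref{s:last}.

\section{Preliminaries}

This section fixes our terminology and lists the standard results that we shall quote.

\subsection{Profinite equivalences}

Our reference for profinite groups is \cite{RZ}. We call a homomorphism $u:A\to B$ a {\em profinite equivalence} if $\wh u:\wh A\to\wh B$ is an isomorphism. This happens if and only if composition with $u$ defines a bijection
$$\Hom(B,F)\to\Hom(A,F)$$
for every finite group $F$. Profinite completion is right exact and commutes with finite direct products. The open subgroups of $\wh A$ are the completions of the subgroups of finite index in $A$.

\subsection{Acylindrical hyperbolicity}

An isometric action of a group on a metric space is {\em acylindrical} if, for every $\varepsilon>0$, there exist $R$ and $n$ such that for any two points at distance at least $R$, at most $n$ group elements move both points by at most $\varepsilon$. A group is {\em acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov-hyperbolic space. The following facts can be found in \cite{osin} and \cite{DGO}.

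\begin{proposition}\label{p:AH}
Let $G$ be acylindrically hyperbolic. Then,
\begin{enumerate}
\item $G$ contains a non-abelian free group;
\item $G$ is not a direct product of two infinite groups;
\item infinite normal subgroups of $G$ and subgroups of finite index in $G$ are acylindrically hyperbolic;
\item an element that is loxodromic in an acylindrical action of $G$ on a hyperbolic space has virtually cyclic centraliser.
\end{enumerate}
\end{proposition}

We shall recognise our examples by means of a criterion of Minasyan and Osin \cite[Corollary 2.2]{MO}.

\begin{theorem}[\cite{MO}]\label{t:MO}
Let $G=A\ast_CB$ with $A\neq C\neq B$, and suppose that $C\cap gCg^{-1}$ is finite for some $g\in G$. Then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

\subsection{Compact special groups}\label{s:special}

We write $A_\Lambda$ for the right-angled Artin group on a finite graph $\Lambda$ and $S_\Lambda$ for its Salvetti complex. By \cite{HW}, a group is compact special if and only if it is the fundamental group of a compact cube complex that admits a local isometry to some $S_\Lambda$. Equivalently, it embeds in some $A_\Lambda$ so as to act cocompactly on a non-empty convex subcomplex of $\widetilde S_\Lambda$. Such a group is a retract of a subgroup of finite index in $A_\Lambda$. It is torsion-free and linear over $\Z$, hence residually finite. The class of compact special groups is closed under finite direct products and passage to subgroups of finite index. We also need the following well known closure property, which includes the case of free products.

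\begin{lemma}\label{l:graph}
A graph product of finitely many compact special groups is compact special.
\end{lemma}

\begin{proof}
Let $\Delta$ be the underlying graph. For each vertex $i$, let $X_i\to S_{\Lambda_i}$ be a local isometry, where $X_i$ is a compact cube complex with base vertex $\ast$ whose fundamental group is the $i$-th vertex group. Let $X\subset\prod_iX_i$ be the union of the subproducts indexed by the cliques of $\Delta$. Then $\pi_1X$ is the graph product. The same construction applied to the $S_{\Lambda_i}$ gives a Salvetti complex $S$. The natural map $X\to S$ sends the link of a vertex $(x_i)$ isomorphically onto the full subcomplex spanned by the images of the links ${\rm{Lk}}(x_i,X_i)$, where $i$ runs over the indices for which $\{i\}\cup\{j\mid x_j\neq\ast\}$ is a clique. So this map is a local isometry.
\end{proof}

\section{Input groups and the Rips construction}

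Here we prepare the sequences $1\to N\to G\to Q\to 1$ from which the groups in Theorems \ref{t:A} and \ref{t:B} will be assembled.

\subsection{Groups with a centre and no finite quotients}

Higman's group
$$J=\<a_1,a_2,a_3,a_4\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2,\ i\in\Z/4\>$$
has no non-trivial finite quotients, and its generators have infinite order \cite{higman}. Its presentation complex is aspherical and acyclic \cite{DV}.

\begin{lemma}\label{l:Q}
For each $d\ge 1$ there is a finitely presented group $Q$ with a central subgroup $Z\cong\Z^d$ such that $\wh Q=1$, $H_2(Q,\Z)=0$, and $Q/Z$ has a finite classifying space.
\end{lemma}

\begin{proof}
The double $D=J\ast_{\<a_1\>}J$ has a finite classifying space and $\wh D=1$. The Mayer--Vietoris sequence gives $H_1(D,\Z)=0$ and $H_2(D,\Z)\cong\Z$. Thus $D$ has a universal central extension
$$1\to\Z\to\widetilde D\to D\to 1,$$
where $\widetilde D$ is finitely presented and $H_1(\widetilde D,\Z)=H_2(\widetilde D,\Z)=0$. Since $\wh D=1$, each finite quotient of $\widetilde D$ is an image of the central $\Z$. It is also perfect, so it is trivial. Let $Q$ be the direct product of $d$ copies of $\widetilde D$ and let $Z$ be the kernel of $Q\to D^d$. The K\"unneth formula shows that $H_2(Q,\Z)=0$.
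\end{proof}

\subsection{A special form of the Rips construction}

\begin{proposition}\label{p:rips}
If $Q\neq 1$ is finitely presented and $\wh Q=1$, then there is a short exact sequence
$$1\to N\to G\overset{p}\to Q\to 1$$
with $G$ hyperbolic and compact special, and $N$ finitely generated and infinite.
\end{proposition}

\begin{proof}
Rips \cite{rips} constructs a finitely presented $C'(1/6)$ group that maps onto $Q$ with finitely generated kernel. By the theorems of Wise \cite{wise-sc} and Agol \cite{agol}, this hyperbolic group has a compact special subgroup $G$ of finite index. As $Q$ has no proper subgroups of finite index, $G$ maps onto $Q$. The kernel $N$ has finite index in the original kernel, so it is finitely generated. It is non-trivial because $G$ is residually finite and $Q$ is not, and hence it is infinite because $G$ is torsion-free.
\end{proof}

\section{Fibre products and amalgams}

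We need two ways of producing profinite equivalences. Fibre products will supply the vertex groups and edge groups of our splittings, and a lemma about amalgams will allow us to combine them.

\subsection{Fibre products}

The {\em fibre product} of homomorphisms $p:G\to Q$ and $\alpha:A\to Q$ is
$$G\times_QA=\{(g,a)\in G\times A\mid p(g)=\alpha(a)\}.$$
Finite presentability will come from the 1-2-3 Theorem of Baumslag, Bridson, Miller and Short.

\begin{theorem}[\cite{BBMS}]\label{t:123}
Let $G\to R$ be an epimorphism with finitely generated kernel. If $G$ is finitely presented and $R$ is of type ${\rm{F}}_3$, then $G\times_RG$ is finitely presented.
\end{theorem}

The next result is from \cite{BG}; see also \cite[Section 4]{mb:fix}.

\begin{lemma}\label{l:BG}
Let $N$ be a finitely generated normal subgroup of a finitely generated group $G$, and let $Q=G/N$. If $\wh Q=1$ and $H_2(Q,\Z)=0$, then $N\hookrightarrow G$ is a profinite equivalence.
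\end{lemma}

We shall use the following form of the Platonov--Tavgen criterion, in which $\alpha$ need not be surjective.

\begin{proposition}\label{p:fib}
Let $p:G\to Q=G/N$ be as in Lemma \ref{l:BG}, let $A$ be a finitely generated group, and let $\alpha:A\to Q$ be any homomorphism. Then $P=G\times_QA$ is finitely generated and $P\hookrightarrow G\times A$ is a profinite equivalence.
\end{proposition}

\begin{proof}
Projection to $A$ gives an exact sequence $1\to N\to P\to A\to 1$, so $P$ is finitely generated. Passing to completions, we get a commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
&&\wh N&\to&\wh P&\to&\wh A&\to&1\\
&&\downarrow&&\downarrow&&\|&&\\
1&\to&\wh G&\to&\wh G\times\wh A&\to&\wh A&\to&1.
\end{array}
$$
The left-hand vertical map is an isomorphism by Lemma \ref{l:BG}, so the middle one is too.
\end{proof}

\subsection{Amalgams}

\begin{lemma}\label{l:amal}
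Let $\G=A\ast_CB$. Let $A_0<A$ and $B_0<B$ be subgroups with $A_0\cap C=B_0\cap C=C_0$, and let $\G_0=\<A_0,B_0\>$. Then,
\begin{enumerate}
\item $\G_0=A_0\ast_{C_0}B_0$, with $\G_0\cap A=A_0$ and $\G_0\cap B=B_0$;
\item if $A_0\hookrightarrow A$, $B_0\hookrightarrow B$ and $C_0\hookrightarrow C$ are profinite equivalences, then so is $\G_0\hookrightarrow\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced word in $A_0\ast_{C_0}B_0$ remains reduced in $A\ast_CB$, so (1) follows from the normal form theorem. For any group $F$, the set $\Hom(\G,F)$ consists of the pairs in $\Hom(A,F)\times\Hom(B,F)$ that have the same image in $\Hom(C,F)$, and $\Hom(\G_0,F)$ has the corresponding description. When $F$ is finite, the hypothesis of (2) identifies these two descriptions.
\end{proof}

\section{Proof of Theorem \ref{t:A}}

Fix $d\ge 1$, let $Z<Q$ be as in Lemma \ref{l:Q}, and let $1\to N\to G\overset{p}\to Q\to 1$ be the sequence given by Proposition \ref{p:rips}. We take four copies $G_1,\dots,G_4$ of $G$, writing $N_i<G_i$ for the copies of $N$ and $p$ for each of the maps $G_i\to Q$. Let $K$ be their graph product over the path with consecutive vertices $1,2,3,4$. It is compact special, by Lemma \ref{l:graph}. If we define $\G_i=G_i\times Z$ and $\G_{ij}=G_i\times G_j\times Z$, then
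$$K\times Z=\G_{12}\ast_{\G_2}\G_{23}\ast_{\G_3}\G_{34}.$$
Consider the following subgroups of the vertex groups:
\begin{align*}
P_{12}&=\{(g_1,g_2,z)\in\G_{12}\mid p(g_2)=p(g_1)z\},\\
P_{23}&=\{(g_2,g_3,z)\in\G_{23}\mid p(g_2)=p(g_3)z\},\\
P_{34}&=\{(g_3,g_4,z)\in\G_{34}\mid p(g_4)=p(g_3)z\}.
\end{align*}
We shall prove that $H=\<P_{12},P_{23},P_{34}\>$ satisfies the conclusions of the theorem.

Because $Z$ is central, $(g,z)\mapsto p(g)z$ is a homomorphism $G\times Z\to Q$, and each $P_{ij}$ is the fibre product of this map with $p$. So $P_{ij}\hookrightarrow\G_{ij}$ is a profinite equivalence, by Proposition \ref{p:fib}. The intersections with the edge groups are
\begin{align*}
M_2:=P_{12}\cap\G_2=P_{23}\cap\G_2&=\{(g_2,z)\mid p(g_2)=z\},\\
M_3:=P_{23}\cap\G_3=P_{34}\cap\G_3&=\{(g_3,z)\mid p(g_3)=z^{-1}\}.
\end{align*}
These are the fibre products of $p$ with the homomorphisms $Z\to Q$ given by $z\mapsto z^{\pm1}$. Thus Proposition \ref{p:fib} also tells us that each $M_i$ is finitely generated and that $M_i\hookrightarrow\G_i$ is a profinite equivalence.

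We now apply Lemma \ref{l:amal} twice. First, $H':=\<P_{23},P_{34}\>$ is the amalgam $P_{23}\ast_{M_3}P_{34}$, and its inclusion in $\G_{23}\ast_{\G_3}\G_{34}$ is a profinite equivalence. Moreover $H'\cap\G_{23}=P_{23}$, whence $H'\cap\G_2=M_2$. The lemma therefore applies to $P_{12}$ and $H'$, showing that
\begin{equation}\label{e:H}
H=P_{12}\ast_{M_2}H'=P_{12}\ast_{M_2}P_{23}\ast_{M_3}P_{34},
\end{equation}
that $H\cap\G_{12}=P_{12}$, and that $H\hookrightarrow K\times Z$ is a profinite equivalence. This proves item (1).

The last coordinate of an element of $P_{ij}$ is determined by the other two, and forgetting it gives an isomorphism $P_{ij}\cong G\times_{Q/Z}G$. The kernel of $G\to Q/Z$ is finitely generated, since $N$ and $Z$ are, and $Q/Z$ has a finite classifying space. So $P_{ij}$ is finitely presented, by Theorem \ref{t:123}. As the edge groups in (\ref{e:H}) are finitely generated, $H$ is finitely presented. Also, since $Z<\G_{12}$,
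\begin{equation}\label{e:Z}
H\cap Z=P_{12}\cap Z=1,
\end{equation}
so $H$ projects injectively to $K$. This proves item (2).

Choose $n\in N_4\smallsetminus\{1\}$ and note that $n\in P_{34}<H$. The vertices $2$ and $4$ are not adjacent, so $\<G_2,G_4\><K$ is the free product $G_2\ast G_4$, and $G_2\cap nG_2n^{-1}=1$. Hence $\G_2\cap n\G_2n^{-1}=Z$, and from (\ref{e:Z}) we deduce that
$$M_2\cap nM_2n^{-1}=1.$$
The group $M_2$ is a proper subgroup of $P_{12}$, which contains $N_1$, and of $H'$, which contains $N_4$. And $H$ is not virtually cyclic, since it contains $N_1\times N_2$. Theorem \ref{t:MO}, applied to the first splitting in (\ref{e:H}), shows that $H$ is acylindrically hyperbolic. By Proposition \ref{p:AH}(2), $K\times Z$ is not. \qed

\section{Proof of Theorem \ref{t:B}}

\subsection{Killing high powers}

We need Wise's Malnormal Special Quotient Theorem \cite{wise-book}, in the form proved by Agol, Groves and Manning.

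\begin{theorem}[\cite{AGM}]\label{t:MSQT}
Let $W$ be a non-elementary hyperbolic group that is virtually compact special, and let $\{C_1,\dots,C_s\}$ be an almost malnormal collection of quasiconvex subgroups. There are subgroups of finite index $\dot C_i<C_i$ with the following property: if each $Y_i<\dot C_i$ is a normal subgroup of finite index in $C_i$, then $W/\<\!\<Y_1,\dots,Y_s\>\!\>$ is hyperbolic and virtually compact special.
\end{theorem}

\begin{corollary}\label{c:powers}
Let $W$ be as above, let $w_1,\dots,w_m\in W$, and let $e\ge 1$. There is a positive multiple $n$ of $e$ such that $W/\<\!\<w_1^n,\dots,w_m^n\>\!\>$ is hyperbolic and virtually compact special.
\end{corollary}

\begin{proof}
Each $w_j$ of infinite order lies in a unique maximal virtually cyclic subgroup. Let $C_1,\dots,C_s$ represent the conjugacy classes of the subgroups that arise in this way. They form an almost malnormal collection of quasiconvex subgroups, and after conjugating we may assume that each $w_j$ of infinite order lies in one of them. Choose an infinite cyclic subgroup $Z_i<\dot C_i$ that is normal in $C_i$. Let $n$ be a common multiple of $e$, the indices $[C_i:Z_i]$, and the orders of those $w_j$ that have finite order. The elements $w_j^n$ with $w_j\in C_i$ generate a non-trivial subgroup $Y_i$ of $Z_i$. This subgroup is normal and of finite index in $C_i$, so the theorem applies.
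\end{proof}

\subsection{The construction}

Let $1\to N\to G\to J\to 1$ be the sequence that Proposition \ref{p:rips} associates to Higman's group. We take two copies of it and define
$$\G_0=G_1\ast G_2\quad\text{and}\quad T_0=\<N_1,N_2\>.$$
The group $\G_0$ is hyperbolic and compact special. By Lemmas \ref{l:BG} and \ref{l:amal}, the inclusion $T_0\hookrightarrow\G_0$ is a profinite equivalence. Let $r_i:\G_0\to\G_0$ be the retraction onto $G_i$ that kills the other free factor. Note that $r_i(T_0)=N_i$ and that $T_0$ lies in the kernel of the natural epimorphism $\G_0\to J\ast J$.

Enumerate $\G_0=\{\gamma_1,\gamma_2,\dots\}$ and $T_0=\{t_1,t_2,\dots\}$. We shall choose positive integers $n_1,n_2,\dots$ and write $R_k$ for the normal closure in $\G_0$ of
$$\Sigma_k=\{\,t_j^{n_j},\ r_1(t_j)^{n_j},\ r_2(t_j)^{n_j}\mid 1\le j\le k\,\}\subset T_0.$$
At the same time, we shall choose normal subgroups of finite index $\G_0=L_0\ge L_1\ge\cdots$ so that, for every $k\ge1$:
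\begin{enumerate}
\item[(a)] $\G_0/R_k$ is hyperbolic and virtually compact special;
\item[(b)] $R_k<L_k$;
\item[(c)] if $\gamma_k\notin R_{k-1}$, then $\gamma_k\notin L_k$.
\end{enumerate}
We start with $R_0=1$. Suppose that the choices have been made up to stage $k-1$. The group $\G_0/R_{k-1}$ is residually finite, so there is a normal subgroup $L_k$ of finite index in $\G_0$ that satisfies (c), with $R_{k-1}<L_k<L_{k-1}$. Also $\G_0/R_{k-1}$ is non-elementary, because it maps onto $J\ast J$. We apply Corollary \ref{c:powers} to the images of $t_k$, $r_1(t_k)$ and $r_2(t_k)$ in this group, with $e=[\G_0:L_k]$. This gives an integer $n_k$ for which (a) and (b) hold.

Let $\Sigma=\bigcup_k\Sigma_k$ and $R=\bigcup_kR_k$. We define $\G=\G_0/R$ and let $T$ be the image of $T_0$ in $\G$. Both groups are finitely generated, and by construction $T$ is a torsion group.

\subsection{Finite quotients}

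For $m\ge k$ we have $R_m<L_m<L_k$, so $R<L_k$ for all $k$. If $\gamma_k\notin R$, then (c) shows that $\gamma_k$ survives in the finite quotient $\G_0/L_k$ of $\G$. Thus $\G$ is residually finite.

Let $\phi:T\to F$ be a homomorphism to a finite group. The composition $T_0\to T\to F$ has a unique extension to $\G_0$. This extension kills $\Sigma$, because $\Sigma$ lies in the kernel of $T_0\to T$, so it factors through $\G$. Therefore $\phi$ has a unique extension to $\G$, and $T\hookrightarrow\G$ is a Grothendieck pair.

\subsection{The splitting}

Let $\ol G_i$ and $\ol N_i$ denote the images of $G_i$ and $N_i$ in $\G$, and form the abstract amalgam
$$\G^*=\ol G_1\ast_{\ol N_1}T\ast_{\ol N_2}\ol G_2.$$
The inclusions of the vertex groups in $\G$ define a homomorphism $\sigma:\G^*\to\G$, and the maps $G_i\to\ol G_i$ define a homomorphism $\tau:\G_0\to\G^*$. The map $\tau$ is onto, since $T$ is generated by $\ol N_1$ and $\ol N_2$. Its restriction to $T_0$ is the composition $T_0\to T\hookrightarrow\G^*$, because the two maps agree on $N_1$ and $N_2$. It follows that $\tau$ kills $\Sigma$ and induces an epimorphism $\ol\tau:\G\to\G^*$. As $\sigma\circ\ol\tau$ is the identity, $\ol\tau$ is an isomorphism. Thus
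$$\G=\ol G_1\ast_{\ol N_1}B,\quad\text{where}\quad B=T\ast_{\ol N_2}\ol G_2.$$

The epimorphism $\G\to J\ast J$ kills $T$ and maps each $\ol G_i$ onto a free factor. Hence $\G$ is not virtually cyclic, $\ol N_i\neq\ol G_i$ for $i=1,2$, and $\ol N_1\neq B$.

The retraction $r_1$ maps $\Sigma$ into $\Sigma\cup\{1\}$. It therefore induces an endomorphism of $\G$ that is the identity on $\ol G_1$ and is trivial on $\ol G_2$. In particular, $\ol N_1\cap\ol N_2=1$.

Choose $g\in\ol G_2\smallsetminus\ol N_2$. In the Bass--Serre tree of $B$, the geodesic from the vertex $T$ to the vertex $gT$ begins with the edge whose stabiliser is $\ol N_2$. So $T\cap gTg^{-1}<\ol N_2$, and since $\ol N_1<T$ we have
$$\ol N_1\cap g\ol N_1g^{-1}\ <\ \ol N_1\cap\ol N_2\ =\ 1.$$
By Theorem \ref{t:MO}, $\G$ is acylindrically hyperbolic. \qed

\section{Proof of Theorem \ref{t:C}}

Our examples will be semidirect products with the same kernel and the same free quotient. Piwek \cite{piwek} has shown that changing the action in such a product can change the group without changing its profinite completion. We shall compare a faithful action with one that is not faithful.

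Let $\Omega=\SL(3,\Z)$. Soifer and Venkataramana \cite{SV} proved that $\Omega$ has a finitely generated free subgroup that is dense in $\wh\Omega$. Thus there is a free group $F$, with basis $x_1,\dots,x_k$ say, and a monomorphism $\rho_1:F\to\Omega$ such that $\wh\rho_1$ is onto. Clearly $k\ge2$. As $\Omega$ is generated by an elementary matrix and a cyclic permutation matrix, there is also an epimorphism $\rho_2:F\to\Omega$. The kernel of $\rho_2$ is infinite, because $\Omega$ has torsion and $F$ does not.

Let $V$ and $V'$ be copies of $\Z^3$, and let $\Omega$ act on $M=V\ast V'$ by its standard action on each free factor. Define
$$E_i=M\rtimes_{\rho_i}F\qquad(i=1,2).$$
These groups have finite classifying spaces, since $M$ and $F$ do. They are residually finite, being split extensions of finitely generated, residually finite groups.

Since $M$ is finitely generated, ${\rm{Aut}}(\wh M)$ is profinite, so the action of $\Omega$ on $\wh M$ extends to a continuous action of $\wh\Omega$. Moreover $\wh E_i=\wh M\rtimes\wh F$, with $\wh F$ acting through $\wh\rho_i$. Gasch\"utz's lemma \cite[Proposition 2.5.4]{RZ} states that, given an epimorphism from a $k$-generator profinite group, every generating $k$-tuple of the image lifts to a generating $k$-tuple of the domain. So there are topological generators $y_1,\dots,y_k$ of $\wh F$ with $\wh\rho_2(y_j)=\rho_1(x_j)$. The endomorphism $\theta$ of $\wh F$ defined by $x_j\mapsto y_j$ is surjective, and hence is an automorphism, since finitely generated profinite groups are Hopfian. As $\wh\rho_2\circ\theta=\wh\rho_1$, the map $(m,f)\mapsto(m,\theta(f))$ is an isomorphism $\wh E_1\to\wh E_2$.

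The direct product $M\times\ker\rho_2$ is a normal subgroup of $E_2$, so Proposition \ref{p:AH} shows that $E_2$ is not acylindrically hyperbolic. On the other hand,
$$E_1=(V\rtimes F)\ast_F(V'\rtimes F),$$
and for $m\in M$ the intersection $F\cap mFm^{-1}$ consists of those $f\in F$ such that $\rho_1(f)$ fixes $m$. Let $(e_j)$ and $(e'_j)$ be the standard bases of $V$ and $V'$, and take $m=e_1e_2'e_3$. By the uniqueness of normal forms in $V\ast V'$, a matrix that fixes $m$ fixes all three basis vectors. Since $\rho_1$ is injective, $F\cap mFm^{-1}=1$. As $E_1$ is not virtually cyclic, Theorem \ref{t:MO} completes the proof. \qed

\section{Proof of Theorem \ref{t:D}}

We begin with a known form of rank rigidity for compact special groups, whose proof we include for completeness. It uses \cite[Theorem 2.12]{MO}: if $\Lambda$ has at least two vertices and is not a join, then every subgroup of $A_\Lambda$ is virtually cyclic, acylindrically hyperbolic, or conjugate into $A_{\Lambda'}$ for some proper full subgraph $\Lambda'\subset\Lambda$.

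\begin{lemma}\label{l:product}
If a compact special group $G$ is neither virtually cyclic nor acylindrically hyperbolic, then it has a subgroup of finite index $U_1\times U_2$ such that each $U_i$ maps onto $\Z$.
\end{lemma}

\begin{proof}
Embed $G$ in $A_\Lambda$ so that it acts cocompactly on a non-empty convex subcomplex $Y\subset\widetilde S_\Lambda$, choosing $\Lambda$ with as few vertices as possible. Suppose that $G$ were conjugate into a proper standard subgroup $A_{\Lambda'}$. After conjugating, it would preserve $\widetilde S_{\Lambda'}$. The union of the cubes that meet a convex subcomplex is again convex, so we could enlarge $Y$, keeping it convex, invariant and cocompact, until it met $\widetilde S_{\Lambda'}$. The action on $Y\cap\widetilde S_{\Lambda'}$ would then contradict the minimality of $\Lambda$.

It follows that $\Lambda$ is a join, $A_\Lambda=A_{\Lambda_1}\times A_{\Lambda_2}$, and that the projection $W_i$ of $G$ to each factor is non-trivial. A convex subcomplex of a product is a product, so $Y=Y_1\times Y_2$ with $Y_i\subset\widetilde S_{\Lambda_i}$ invariant under $W_i$. Now $W_1\times W_2$ acts freely on the vertices of $Y$, and its subgroup $G$ has only finitely many orbits of vertices. So $G$ has finite index in $W_1\times W_2$. Let $U_i=G\cap W_i$. Then $U_1\times U_2$ has finite index in $G$, and each $U_i$ is finitely generated and non-trivial. Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, so $U_i$ maps onto $\Z$.
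\end{proof}

Minasyan \cite{minasyan} proved that virtual retracts of right-angled Artin groups are hereditarily conjugacy separable. He also proved that if $L$ is hereditarily conjugacy separable and $c\in L$, then the centraliser of $c$ in $\wh L$ is the closure of its centraliser in $L$. In particular, this last conclusion holds for compact special groups.

\begin{lemma}\label{l:noproduct}
If $L$ is compact special and acylindrically hyperbolic, then $\wh L$ is not a direct product of two profinite groups that each map onto $\Z/2$.
\end{lemma}

\begin{proof}
Suppose that $\wh L=\Pi_1\times\Pi_2$ is such a decomposition, and let $\chi:\wh L\to\Z/2\times\Z/2$ be the product of the two epimorphisms. Its restriction to $L$ is onto. Fix a non-elementary acylindrical action of $L$ on a hyperbolic Cayley graph \cite{osin}, and consider the lazy simple random walk on $L$ given by a finite generating set. The probability that the walk is at a loxodromic element tends to $1$, by \cite[Theorem 1.4]{MT}, while the probability that it is in $\chi^{-1}(1,1)$ tends to $1/4$. So there is a loxodromic element $c\in L$ with $\chi(c)=(1,1)$.

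The centraliser of $c$ in $L$ is torsion-free and virtually cyclic, hence cyclic. By Minasyan's theorem, its centraliser in $\wh L$ is procyclic. But if $c=c_1c_2$ with $c_i\in\Pi_i$, then this centraliser contains $c_1$ and $c_2$, so $\chi$ maps it onto $\Z/2\times\Z/2$. This is a contradiction.
\end{proof}

To prove Theorem \ref{t:D}, suppose that $G_1$ is acylindrically hyperbolic and $G_2$ is not. The group $\wh G_2\cong\wh G_1$ contains a non-abelian free group, so $G_2$ is not virtually cyclic. Lemma \ref{l:product} then provides an open subgroup $\wh U_1\times\wh U_2<\wh G_2$, each of whose factors maps onto $\Z/2$. The corresponding open subgroup of $\wh G_1$ is $\wh L$, for some $L$ of finite index in $G_1$. As $L$ is compact special and acylindrically hyperbolic, this contradicts Lemma \ref{l:noproduct}. \qed

\section{Consequences and other direct factors}\label{s:last}

Theorem \ref{t:A} also disposes of two weaker forms of negative curvature.

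\begin{corollary}
Among finitely presented subgroups of right-angled Artin groups, the profinite completion determines neither the existence of a Morse element nor the existence of cut-points in asymptotic cones.
\end{corollary}

\begin{proof}
A finitely generated, acylindrically hyperbolic group has a Morse element \cite{sisto}, and a Morse element gives cut-points in every asymptotic cone \cite{DMS}. So $H$ has both properties. Each asymptotic cone of $K\times\Z^d$ is a product of two unbounded geodesic spaces and has no cut-points, so $K\times\Z^d$ has neither.
\end{proof}

The group $\G$ of Theorem \ref{t:B} shares a strong restriction with its torsion subgroup $T$.

\begin{corollary}
There is a finitely generated, residually finite, acylindrically hyperbolic group all of whose finite-dimensional representations, over any field, have finite image.
\end{corollary}

\begin{proof}
Let $\rho$ be such a representation of $\G$. Then $\rho(T)$ is a finitely generated linear torsion group, so it is finite. It is dense in the profinite topology on $\rho(\G)$, which is Hausdorff by Malcev's theorem. Hence $\rho(\G)=\rho(T)$.
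\end{proof}

Our proof of finite presentability in Theorem \ref{t:A} depends on $Z$ being central in $Q$. If one asks only for finite generation, then $\Z^d$ can be replaced by an arbitrary finitely presented, residually finite group, and the argument is much shorter. It uses preimages of subgroups under a Rips epimorphism, as does the work of Baik and Jang on the co-Hopf property \cite{BJ}.

\begin{proposition}
There is a residually finite hyperbolic group $G$ such that, for every finitely presented, residually finite group $A$, there is a Grothendieck pair $P\hookrightarrow G\times A$ with $P$ acylindrically hyperbolic.
\end{proposition}

\begin{proof}
Bridson \cite{mb:gilb} constructed a finitely presented acyclic group $U$ with $\wh U=1$ that contains a copy of every finitely presented group. Let $1\to N\to G\to U\to 1$ be as in Proposition \ref{p:rips}, fix an embedding $A\hookrightarrow U$, and let $P=G\times_UA$. By Proposition \ref{p:fib}, $P\hookrightarrow G\times A$ is a Grothendieck pair. Projection to the first factor identifies $P$ with a subgroup of the non-elementary hyperbolic group $G$ that contains the infinite normal subgroup $N$. The action of $P$ on the Cayley graph of $G$ is therefore non-elementary and acylindrical.
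\end{proof}

The groups of Theorem \ref{t:B} are defined by infinitely many relations. We do not know whether there is a Grothendieck pair of finitely presented groups in which only the larger group is acylindrically hyperbolic.

\end{document}
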